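# Irreducibility of induced Banach space representations

Claude

*Autonomous unpublished manuscript*

Schneider and Teitelbaum showed in [ST1] that the admissible Banach space representations of a compact $p$-adic Lie group $G$ are dual to the finitely generated modules over $K[[G]]$. Topologically irreducible representations correspond to simple modules. The most natural candidates for simple modules are the modules
$$M_P^G(\rho):=K[[G]]\otimes_{K[[P]]}\rho$$
induced from a finite dimensional representation $\rho$ of a closed subgroup $P$. Their simplicity and their intertwining maps are the subject of [ST1] Thm. 4.4 and Prop. 4.5, for $G=GL_2(\mathbb Z_p)$, the triangular subgroup $P$, and a character $\rho$. Mackey's classical criterion is not available here, since it rests on complete reducibility.

We decide the simplicity of $M_P^G(\rho)$ for **every closed subgroup $P$ and every $\rho$**, provided the Lie algebra of $G$ is algebraic. This covers all compact open subgroups of all linear algebraic groups over $p$-adic fields, reductive or not, and all primes $p$.

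One reduces at once to the case where $\rho$ is a multiple of a simple module $\rho_0$ over the Lie algebra $\mathfrak p$ of $P$. There is an evident obstruction to finite length: $\rho_0$ may be contained in a finite dimensional module over a strictly larger subalgebra. We prove that this is the only obstruction (Thm. 4.2). In its absence $M_P^G(\rho)$ is semisimple, and its submodules are read off from a single induction of finite index. We also determine all isomorphisms between the resulting simple modules (Cor. 4.3).

Most earlier work concerns parabolic subgroups of reductive groups. Orlik and Strauch [OS], following Frommer, deduce irreducibility from the simplicity of a generalized Verma module. For the noncompact groups, Ban and Hundley [BH] treat a cone of characters. Abe and Herzig obtain optimal criteria for unitary inducing representations, under mild restrictions on $p$, and for $GL_3$ ([AH1], [AH2]). Outside the parabolic case, Fu [Fu] constructs large simple Iwasawa modules for the quaternion algebra over $\mathbb Q_p$ from generic weights of a torus. An extension of [ST1] in another direction, to larger coefficient fields, is given by Mihara [Mih].

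The first section contains the necessity of our condition and the computation of intertwining maps. The second concerns the completed enveloping algebras of Lazard and of Ardakov and Wadsley [AW]. Comparing the local summands of an induced module over such algebras is an idea of Frommer and of [OS]. In the third section we decompose an irreducible subrepresentation under smaller and smaller open subgroups, and show that the supports of the pieces shrink, locally, into one orbit of a proper subgroup. This permits an induction on $\dim G$ in the fourth section. We end with examples.

We fix a finite extension $K/\mathbb Q_p$ with valuation ring $o$ and prime element $\pi$, and normalize $|p|=p^{-1}$. The letter $G$ denotes a compact $p$-adic Lie group with Lie algebra $\mathfrak g$. Subalgebras are taken over $\mathbb Q_p$, and their modules are $K$-vector spaces. Representations are continuous, so that the finite dimensional ones are locally analytic. We use [ST1] Thm. 3.5 and Cor. 3.6 freely. In particular, the closed invariant subspaces of an admissible representation satisfy the descending chain condition, and equivariant continuous maps between admissible representations have closed image.

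We also fix an $\mathrm{Ad}(G)$-stable lattice $L_0\subseteq\mathfrak g$ with $[L_0,L_0]\subseteq pL_0$. We take it so small that $\exp:L_0\to G$ is defined, injective and equivariant, and obeys the Campbell–Hausdorff formula. The groups $G_m:=\exp(p^{m+2}L_0)$ are open normal pro-$p$-subgroups of $G$.

## 1. Types and intertwining maps

The module $M_P^G(\rho)$ is dual to the Banach space representation
$$E=\mathrm{Ind}_P^G(\rho'):=\{f\in C(G,\rho'): f(gb)=b^{-1}f(g)\text{ for }g\in G,\ b\in P\}.$$
Elements of $E$ have supports in $G/P$ and can be multiplied by continuous functions on $G/P$. For $y=gP$ we put $\mathfrak p_y:=\mathrm{Ad}(g)\mathfrak p$ and $\rho_y:=g\otimes\rho\subseteq M_P^G(\rho)$. The space $\rho_y$ is a representation of $gPg^{-1}$. It consists of the linear forms on $E$ which factor through evaluation at $g$.

If $H\subseteq G$ is open and normal, then the $H$-orbits in $G/P$ decompose $M_P^G(\rho)$ into a direct sum of $G$-conjugates of $M_{P\cap H}^H(\rho)$.

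**Remark 1.1:** *Let $M$ be a finitely generated $K[[G]]$-module and $H\subseteq G$ an open subgroup.*

*i. $M$ is of finite length, resp. semisimple, over $K[[G]]$ if and only if it is so over $K[[H]]$;*

*ii. if $M$ is simple and $H$ is normal, then the simple $K[[H]]$-summands of $M$ are conjugate under $G$ up to isomorphism.*

Proof: For normal $H$ the ring $K[[G]]$ is a crossed product of $K[[H]]$ with a finite group, and the arguments of Clifford and Maschke apply. In general one passes to an open normal subgroup contained in $H$.

**Definition:** *A type is a pair $t=(\mathfrak p,\rho_0)$ consisting of a subalgebra $\mathfrak p\subseteq\mathfrak g$ and an isomorphism class $\rho_0$ of finite dimensional simple $\mathfrak p$-modules. It is called maximal if no finite dimensional module over a subalgebra $\mathfrak p\subsetneq\mathfrak q\subseteq\mathfrak g$ contains $\rho_0$ as a $\mathfrak p$-submodule.*

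The group $G$ acts on types through $\mathrm{Ad}$, and we write $G_t$ for the stabilizer of $t$. Let $P$ be a closed subgroup with Lie algebra $\mathfrak p$. A finite dimensional representation of $P$ is *of type $t$* if, as a $\mathfrak p$-module, it is a nonzero direct sum of copies of $\rho_0$. In this case $P\subseteq G_t$.

An irreducible finite dimensional representation of $P$ is semisimple over $\mathfrak p$, because its $\mathfrak p$-socle is $P$-stable. Its isotypic components are permuted transitively. It is therefore induced from a representation of an open subgroup of $P$ which has a type. So nothing is lost by considering only representations which have a type.

**Lemma 1.2:** *The subgroup $G_t$ is closed. If $t$ is maximal, its Lie algebra is $\mathfrak p$.*

Proof: The image $A$ of $K\otimes U(\mathfrak p)$ in $\mathrm{End}_K(\rho_0)$ is a simple $K$-algebra. The group $G_t$ consists of the elements which normalize $\mathfrak p$ and the kernel of $K\otimes U(\mathfrak p)\to A$. Hence it is closed and acts continuously on $A$. Its Lie algebra contains $\mathfrak p$, since $\rho_0$ integrates to a small subgroup.

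Any $X\in\mathrm{Lie}(G_t)$ induces a $K$-linear derivation of $A$, which is the commutator with some $a\in A$. If $X\notin\mathfrak p$, then letting $X$ act by $a$ extends $\rho_0$ to $\mathfrak p+\mathbb Q_pX$.

**Proposition 1.3:** *If $\rho$ is of type $t$ and $t$ is not maximal, then $M_P^G(\rho)$ has infinite length.*

Proof: Let $F$ be a finite dimensional module over $\mathfrak q\supsetneq\mathfrak p$ containing $\rho_0$. By Remark 1.1 we may shrink $G$. We can then assume that $F$ is a representation of a closed subgroup $Q\supseteq P$ with Lie algebra $\mathfrak q$, and that $\mathrm{Hom}_P(\rho,F)\ne0$. Thus $\mathrm{Ind}_P^Q(\rho')$ has a nonzero finite dimensional subrepresentation.

Multiply it by all functions on $(Q\cap G_m)\backslash Q/P$. The products span a finite dimensional subrepresentation whose dimension is at least the number of these double cosets. As $m$ grows we obtain an increasing chain which does not become stationary. It remains such after induction from $Q$ to $G$.

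The next lemma will be used to carry irreducibility from a subgroup to $G$.

**Lemma 1.4:** *Let $P\subseteq S\subseteq G$ be closed subgroups such that $\mathrm{Ind}_P^S(\rho')$ is topologically irreducible, and let $V\subseteq E$ be a closed invariant subspace. If every neighbourhood of $S/P$ in $G/P$ contains the support of a nonzero element of $V$, then $V=E$.*

Proof: Let $V^{(m)}$ consist of the $f\in V$ such that $\varphi f\in V$ for all functions $\varphi$ on $G_m\backslash G/S$. These closed invariant subspaces decrease with $m$. They are nonzero, since $V^{(m)}$ contains every element of $V$ supported in $G_mS/P$. The chain therefore becomes stationary at some $W\ne0$, which is stable under all locally constant functions on $G/S$.

Write $E=\mathrm{Ind}_S^G(F)$ with $F:=\mathrm{Ind}_P^S(\rho')$. The values at $1$ of the elements of $W$ form a nonzero $S$-stable, hence dense, subspace of $F$. By translation the same holds at every point of $G$. So any element of $E$ can be approximated by elements of $W$ locally on $G/S$. Gluing along a finite partition into compact open sets shows that $W$ is dense in $E$.

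We now turn to intertwining maps. Let $Q$ be a second closed subgroup, with Lie algebra $\mathfrak q$, and let $\tau$ be a finite dimensional representation of $Q$. A homomorphism $M_P^G(\rho)\to M_Q^G(\tau)$ is the same as a continuous $P$-equivariant map
$$\mu:\mathrm{Ind}_Q^G(\tau')\longrightarrow\rho'.$$
For a compact open $A\subseteq G/Q$ let $\mu_A(f):=\mu(1_Af)$. The support of $\mu$ is the complement of the union of all $A$ with $\mu_A=0$.

**Lemma 1.5:** *Every point $y$ in the support of $\mu$ satisfies $\mathfrak p\subseteq\mathfrak q_y$ and $\mathrm{Hom}_{\mathfrak p}(\rho,\tau_y)\neq0$.*

Proof: We use invariant norms throughout. Suppose first that some $Z\in\mathfrak p$ does not lie in $\mathfrak q_y$. Choose a neighbourhood $A=G_{m_0}y$ such that $Z\notin\mathfrak q_x$ for all $x\in A$. Fix $f$ and put
$$a_m:=\max_B\|\mu(1_Bf)\|\qquad(m\ge m_0),$$
where $B$ runs over the $G_m$-orbits in $A$. This sequence is bounded and nondecreasing. Let $a$ be its limit.

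Given $m$, take $g=\exp(p^kZ)\in P\cap G_m$ with $k$ large. It has no fixed point in $A$. By compactness it fixes no $G_n$-orbit in $A$ once $n$ is large. So it permutes the $G_n$-orbits $B'$ inside each $B$ in cycles of length divisible by $p$. Moreover
$$\mu(1_{g^iB'}f)=g^i\mu(1_{B'}\,g^{-i}f)$$
differs from $\mu(1_{B'}f)$ by at most some $\varepsilon_m$, independent of $g,i,B'$, with $\varepsilon_m\to0$. Summing over the cycles gives $a_m\le\max(|p|a,\varepsilon_m)$. Hence $a=0$ and $\mu_A=0$.

It follows that, for large $c$, the open subgroup $P_0:=\exp(\mathfrak p\cap p^cL_0)$ of $P$ fixes the support of $\mu$ pointwise. Suppose now that $y$ lies in the support and that $\mathrm{Hom}_{\mathfrak p}(\rho,\tau_y)=0$. By finite dimensionality there is a constant $C$ with
$$\|\phi\|\le C\sup_{g\in P_0}\|\phi g-g\phi\|\qquad\text{for all }\phi\in\mathrm{Hom}_K(\tau_y',\rho').$$
Choose a linear section $v\mapsto f_v$ of the evaluation map $\mathrm{Ind}_Q^G(\tau')\to\tau'_y$, and fix $0<\delta<C^{-1}$. On a sufficiently small $A=G_{m_0}y$ we have, pointwise,
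$$\|f_v\|=\|v\|\quad\text{and}\quad\|gf_v-f_{gv}\|\le\delta\|v\|\qquad(g\in P_0).$$

For a $G_m$-orbit $B\subseteq A$ put $\phi_B(v):=\mu(1_Bf_v)$. If $B$ misses the support, then $\phi_B=0$. Otherwise $B$ is $P_0$-stable, and the two displays give $\|\phi_B\|\le C\delta\|\mu_A\|$. The $f_v$ identify the elements supported in $A$ isometrically with $C(A,\tau_y')$, in which the locally constant functions are dense. Hence
$$\|\mu_A\|=\sup_{m,B}\|\phi_B\|\le C\delta\|\mu_A\|.$$
So $\mu_A=0$, a contradiction.

**Corollary 1.6:** *Let $t,t'$ be maximal types, and let $\rho,\tau$ be representations of $G_t,G_{t'}$ of these types. Then*
$$\mathrm{Hom}_{K[[G]]}\big(M_{G_t}^G(\rho),M_{G_{t'}}^G(\tau)\big)$$
*is zero unless $t$ and $t'$ are conjugate. For $t=t'$ it is equal to $\mathrm{Hom}_{G_t}(\rho,\tau)$.*

Proof: Let $y=gG_{t'}$ lie in the support of a homomorphism $\mu$. By Lemma 1.5 and the maximality of $t$ we have $\mathfrak q_y=\mathfrak p$, and then $gt'=t$. If $t=t'$, the support therefore consists at most of the base point, so that $\mu$ factors through evaluation at $1$.

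## 2. Completed enveloping algebras

Call a $\mathbb Z_p$-lattice $L\subseteq\mathfrak g$ *small* if $L\subseteq L_0$ and $[L,L]\subseteq pL$. For any lattice $L$, the multiple $p^kL$ is small when $k$ is large.

For small $L$ let $G_L:=\exp(p^2L)$. Let $U_L^\circ$ be the $p$-adic completion of $o\otimes_{\mathbb Z_p}U(L)$, and put $U_L:=U_L^\circ[1/p]$. The ring $U_L^\circ/\pi$ is a commutative polynomial ring on a basis of $L$, so $U_L^\circ$ is noetherian. The map $\exp(X)\mapsto\sum X^n/n!$ is a continuous homomorphism $G_L\to(U_L^\circ)^\times$. By [ST1] Lemma 2.1 it extends to an algebra homomorphism $K[[G_L]]\to U_L$. All of this is compatible with inclusion and conjugation of lattices.

**Lemma 2.1:** *Let $M\neq0$ be a finitely generated module over $K[[H]]$, for an open subgroup $H\subseteq G$, and let $L\subseteq\mathfrak g$ be a lattice. Then*
$$U_{p^kL}\otimes_{K[[G_{p^kL}]]}M\ne0\qquad\text{for all large }k.$$

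Proof: By [ST2] Thm. 7.1 the locally analytic vectors are dense in the admissible representation $V$ dual to $M$. Take such a vector $v\ne0$. For large $k$ the map $u\mapsto uv$ on $U(\mathfrak g)$ extends to a continuous map $\theta:U_{p^kL}\to V$, which is $K[[G_{p^kL}]]$-linear by Taylor's formula. Let $u\mapsto\check u$ be the principal anti-involution. Then $u\otimes\ell\mapsto\ell(\theta(\check u))$ is a nonzero linear form on the tensor product.

A finitely generated $U_L$-module $\Sigma$ is a Banach space. Any finitely generated $U_L^\circ$-submodule which spans it can serve as unit ball. The spectral radius $r_\Sigma(A):=\lim\|A^n\|^{1/n}$ of a bounded operator does not depend on this choice. We write $\|\mathrm{ad}Z\|_L$ for the operator norm with respect to $L$. It is unchanged when $L$ is scaled.

**Lemma 2.2:** *Suppose that $\Sigma$ is generated by a finite dimensional subspace $T$ which is stable under $Z\in\mathfrak g$. For any lattice $T^\circ\subseteq T$ and any $a\in K$ we have*
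$$r_\Sigma(Z-a)\le\max\big(\|\mathrm{ad}Z\|_L,\ \|Z-a\|_{T^\circ}\big).$$

Proof: Use the unit ball $U_L^\circ T^\circ$ and the identity $(Z-a)uv=[Z,u]v+u(Z-a)v$.

We will apply this estimate to several generating subspaces of the same module. These give different unit balls, so the estimates cannot simply be added. Inside a nilpotent Lie algebra there is the following substitute.

**Lemma 2.3:** *Let a finite dimensional nilpotent $\mathbb Q_p$-Lie algebra $\mathfrak a$ act by bounded operators on $K$-Banach spaces $\Sigma_1,\Sigma_2,\dots$ Then*
$$\mathfrak z:=\{A\in\mathfrak a: r_{\Sigma_n}(A)\to0\}$$
*is a linear subspace of $\mathfrak a$.*

Proof: We use induction on $\dim\mathfrak a$. Only the stability under addition is in question. Let $A,B\in\mathfrak z$. We may assume that they generate $\mathfrak a$. We may also assume that they are linearly independent modulo $[\mathfrak a,\mathfrak a]$, since otherwise $\dim\mathfrak a\le1$.

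The ideal generated by $B$ is $\mathfrak b:=\mathbb Q_pB+[\mathfrak a,\mathfrak a]$ and has codimension one. By induction $\mathfrak z\cap\mathfrak b$ is a subspace. For $C\in\mathfrak z$ and $s\in\mathbb Q_p$ the series $e^{sC}$ converges on $\Sigma_n$ for all large $n$. Conjugation by it preserves spectral radii and acts on $\mathfrak a$ through $e^{s\,\mathrm{ad}C}$. So $\mathfrak z\cap\mathfrak b$ is stable under $\mathrm{ad}A$ and $\mathrm{ad}B$. It contains $B$, and therefore $\mathfrak b\subseteq\mathfrak z$.

Choose a basis $B_1,\dots,B_r$ of $\mathfrak b$ adapted to a flag of ideals of $\mathfrak a$. The Campbell–Hausdorff formula provides polynomials $f_i\in s\mathbb Q_p[s]$ with
$$e^{s(A+B)}=e^{sA}e^{f_1(s)B_1}\cdots e^{f_r(s)B_r}\qquad\text{in }U(\mathfrak a)[[s]].$$
Fix $R>0$. For large $n$ every factor on the right, viewed as a power series of operators on $\Sigma_n$, converges on the disk $|s|\le R$. Then so does the left hand side, which gives $r_{\Sigma_n}(A+B)\le R^{-1}$. As $R$ was arbitrary, $A+B\in\mathfrak z$.

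## 3. The limit support of an irreducible subrepresentation

In this section we assume:

- $G$ is a closed subgroup of some $GL_N(\mathbb Q_p)$, and $\mathfrak g\subseteq\mathfrak{gl}_N$ is algebraic;
- $t=(\mathfrak p,\rho_0)$ is a maximal type with $\rho_0$ absolutely simple;
- $P=G_t$, and $\rho$ is a representation of $P$ whose underlying $\mathfrak p$-module is $\rho_0$.

We need the following facts about algebraic groups over $\mathbb Q_p$.

(A) A subalgebra of $\mathfrak{gl}_N$ has the same derived algebra as its algebraic hull. A subalgebra generated by algebraic subalgebras is algebraic ([Bor] §7).

(B) Every connected algebraic group has a Levi decomposition, and every reductive subgroup lies in a Levi subgroup ([Mos]).

(C) For a unipotent subgroup $\mathbf U$ of a connected reductive group there is a parabolic subgroup, defined over $\mathbb Q_p$, which contains the normalizer of $\mathbf U$ and whose unipotent radical contains $\mathbf U$ ([BT] §3).

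**Lemma 3.1:** *The subalgebra $\mathfrak p$ is algebraic.*

Proof: Being absolutely simple, $\rho_0$ is the tensor product of a character of $\mathfrak p$ and a module over the semisimple quotient of $\mathfrak p$. By (A) the algebraic hull $\tilde{\mathfrak p}\subseteq\mathfrak g$ has the same derived algebra and the same semisimple quotient as $\mathfrak p$. So both factors extend to $\tilde{\mathfrak p}$, and maximality gives $\tilde{\mathfrak p}=\mathfrak p$.

For $y\in G/P$ let $\mathfrak u_y\subseteq\mathfrak p_y$ be the Lie algebra of the unipotent radical. It is a solvable ideal, so it acts on $\rho_y$ through a character $\chi_y$. At the base point $x_0\in G/P$ we write $\mathfrak u$ and $\chi$.

Let $V\subseteq E$ be a topologically irreducible closed subrepresentation. By the descending chain condition we can choose closed subspaces
$$V\supseteq V_0\supseteq V_1\supseteq\cdots$$
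such that $V_j$ is a topologically irreducible representation of $G_j$. Let $Y_j\subseteq G/P$ be the set of points at which some element of $V_j$ does not vanish. It is a nonempty union of $G_j$-orbits. Hence the *limit support*
$$Y:=\bigcap_jY_j$$
is nonempty. After translating the $V_j$ we may assume that $x_0\in Y$.

Let $\mathfrak s$ be the subalgebra generated by the $\mathfrak p_y$ for $y\in Y$. It is algebraic by (A). Choose $c\ge2$ such that $\mathfrak p\cap p^cL_0$ acts with norm at most $p^{-2}$ with respect to some lattice in $\rho$. Let $S$ be the group generated by the sets $\exp(\mathfrak p_y\cap p^cL_0)$ for $y\in Y$, and put $\widetilde Y:=SY$.

The span of the $\mathfrak p_y$ for $y\in\widetilde Y$ lies in $\mathfrak s$ and is stable under $\mathrm{Ad}(S)$. It is therefore stable under brackets with the generators of $\mathfrak s$, so that
$$\mathfrak s=\sum_{y\in\widetilde Y}\mathfrak p_y. \tag{1}$$
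It follows that $S$ contains one-parameter subgroups in the directions of a basis of $\mathfrak s$. By the inverse function theorem $S$ is open in $\exp(\mathfrak s\cap p^2L_0)$. Thus $S$ is a closed subgroup of $G$ with Lie algebra $\mathfrak s$.

It is essential in the next result that the shape of the lattice is arbitrary.

**Proposition 3.2:** *Let $L\subseteq\mathfrak g$ be any lattice. For all large $k$ there is a nonzero finitely generated $U_{p^kL}$-module $\Sigma$ which, for each $y\in\widetilde Y$, is generated by a $\mathfrak p_y$-submodule isomorphic to $\rho_y$.*

Proof: We first consider the modules $\Theta_j:=U_{p^jL_0}\otimes_{K[[G_j]]}V_j'$. For $y\in Y$ the image of $\rho_y$ in the simple module $V_j'$ is nonzero. Its image in $\Theta_j$ therefore generates $\Theta_j$. Differentiating the action of the stabilizer of $y$ in $G_j$ shows that the map $\rho_y\to\Theta_j$ is $\mathfrak p_y$-linear.

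Let $y\in Y$ and $Z\in\mathfrak p_y\cap p^cL_0$. By Lemma 2.2 the spectral radius of $Z$ on $\Theta_j$ is at most $p^{-2}$. So $e^Z$ converges to an invertible operator, which satisfies
$$e^ZXe^{-Z}=\mathrm{Ad}(\exp Z)X\qquad(X\in\mathfrak g).$$
This operator normalizes the action of $U_{p^jL_0}$. It transforms a generating $\mathfrak p_x$-linear image of $\rho_x$, for any point $x$, into a generating image of $\rho_{\exp(Z)x}$. Consequently $\Theta_j$ is generated by a $\mathfrak p_y$-linear image of $\rho_y$ for each $y\in\widetilde Y$.

Now scale $L$ so that it is small, and put $H_k:=G_{p^kL}$. By Remark 1.1 the module $V'$ is a finite direct sum of simple $K[[H_0]]$-modules. Let $k$ be so large that Lemma 2.1 applies to each of them. The simple $K[[H_k]]$-summands of any one of them are conjugate under $H_0$, and $H_0$ normalizes $L$. Hence $U_{p^kL}\otimes_{K[[H_k]]}W\ne0$ for *every* simple $K[[H_k]]$-summand $W$ of $V'$.

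Choose $j$ with $p^jL_0\subseteq p^kL$. Since $V'$ is semisimple over $K[[G_j]]$, its quotient $V_j'$ embeds into one such $W$. Put $\Sigma:=U_{p^kL}\otimes_{K[[H_k]]}W$. The embedding induces a $U_{p^jL_0}$-linear map $\Theta_j\to\Sigma$, whose image generates $\Sigma$ because $W$ is simple. So $\Sigma$ is generated by an image of $\rho_y$ for each $y\in\widetilde Y$. This image is nonzero, hence isomorphic to $\rho_y$.

**Corollary 3.3:**

*i. If $\mathfrak p\ne\mathfrak g$, then $\mathfrak s\ne\mathfrak g$.*

*ii. Let $\mathfrak v\subseteq\mathfrak g$ be a subalgebra consisting of nilpotent matrices, and put $\mathfrak w:=\sum_{y\in\widetilde Y}(\mathfrak v\cap\mathfrak u_y)$. There is a $\mathbb Q_p$-linear map $\psi:\mathfrak w\to K$ which agrees with $\chi_y$ on $\mathfrak v\cap\mathfrak u_y$ for every $y\in\widetilde Y$.*

Proof: i. Suppose that $\mathfrak s=\mathfrak g$. By (1) there is a basis of $\mathfrak g$ consisting of elements $Z_i\in\mathfrak p_{y_i}$ with $y_i\in\widetilde Y$. Apply Prop. 3.2 to the lattice $L$ which they span. By Lemma 2.2 the numbers $r_\Sigma(Z_i)$ are bounded independently of $k$. For large $k$ each $p^kZ_i$ therefore acts nilpotently on $\Sigma^\circ/\pi\Sigma^\circ$, where $\Sigma^\circ$ is a finitely generated unit ball.

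This reduction is a finitely generated module over the polynomial ring in the $p^kZ_i$. So it is finite dimensional, and then so is $\Sigma$. Since $\Sigma$ is a $\mathfrak g$-module containing $\rho_0$, maximality forces $\mathfrak p=\mathfrak g$.

ii. By Engel's theorem there is a basis $e_1,\dots,e_d$ of $\mathfrak g$ with $[\mathfrak v,e_i]\subseteq\sum_{l<i}\mathbb Q_pe_l$. The lattices $L_n:=\bigoplus_ip^{ni}\mathbb Z_pe_i$, for $n\geq1$, satisfy $\|\mathrm{ad}Z\|_{L_n}\to0$ for every $Z\in\mathfrak v$. Let $\Sigma_n$ be a module given by Prop. 3.2 for $L_n$. Lemma 2.2 shows that
$$r_{\Sigma_n}(Z-\chi_y(Z))\longrightarrow0\qquad\text{for }y\in\widetilde Y,\ Z\in\mathfrak v\cap\mathfrak u_y.$$
Apply Lemma 2.3 to $\mathfrak a:=\mathfrak v\oplus K$, with $K$ central and acting by scalars. The resulting subspace $\mathfrak z$ contains all these elements $Z-\chi_y(Z)$, and it contains no nonzero scalar. Hence any relation $\sum Z_i=0$ with $Z_i\in\mathfrak v\cap\mathfrak u_{y_i}$ implies $\sum\chi_{y_i}(Z_i)=0$.

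The second assertion controls the unipotent radicals of the $\mathfrak p_y$. Their Levi subalgebras will be controlled by a tangent space argument of the kind used by Richardson [Ric].

**Proposition 3.4:** *The orbit $Sx_0$ contains a neighbourhood of $x_0$ in $\widetilde Y$.*

Proof: Let $\mathbf P\subseteq\mathbf S$ be the connected algebraic groups with Lie algebras $\mathfrak p\subseteq\mathfrak s$. Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $\mathbf S$. Fix a Levi subgroup $\mathbf M$ of $\mathbf P$, so that $\mathfrak p=\mathfrak m\oplus\mathfrak u$.

*Step 1.* Apply (C) in the reductive quotient of $\mathbf S$ to the image of the unipotent radical of $\mathbf P$. We obtain a parabolic subgroup $\mathbf P\subseteq\mathbf Q\subseteq\mathbf S$ such that $\mathfrak u$ lies in the Lie algebra $\mathfrak v$ of the unipotent radical of $\mathbf Q$.

By (B), $\mathbf M$ lies in a Levi subgroup of $\mathbf Q$, which in turn lies in a Levi subgroup of $\mathbf S$. Inside the latter, $\mathbf Q$ is defined by a cocharacter which is central in the former. Its derivative $h$ centralizes $\mathfrak m$, and $\mathrm{ad}\,h$ is diagonalizable with integer eigenvalues. For the resulting grading we have
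$$\mathfrak v=\mathfrak n+\mathfrak s_{>0}.$$

Let $(\mathfrak w,\psi)$ be attached to $\mathfrak v$ by Cor. 3.3.ii. Since $\widetilde Y$ is $S$-stable, this pair is invariant under $S\cap\mathbf Q(\mathbb Q_p)$, which is open in $\mathbf Q(\mathbb Q_p)$. Hence $\mathfrak w$ is an ideal of $\mathfrak q:=\mathrm{Lie}(\mathbf Q)$, and $\psi([\mathfrak q,\mathfrak w])=0$. Moreover $\mathfrak u\subseteq\mathfrak w$ and $\psi|\mathfrak u=\chi$.

We can therefore extend $\rho_0$ to the subalgebra $(\mathfrak m+\mathbb Q_ph)\oplus\mathfrak w$. We let $\mathfrak w$ act through $\psi$ and, if $h\notin\mathfrak m$, we let $h$ act by zero. Maximality gives $h\in\mathfrak m$ and $\mathfrak w=\mathfrak u$. The latter means that
$$\mathfrak v\cap\mathfrak u_y\subseteq\mathfrak u\quad\text{and}\quad\chi_y=\chi\text{ on }\mathfrak v\cap\mathfrak u_y\qquad(y\in\widetilde Y). \tag{2}$$
In particular $\mathfrak n\cap\mathfrak u_y\subseteq\mathfrak u$. The same argument applies with any point of $\widetilde Y$ in place of $x_0$, and $\mathfrak n$ does not depend on this point. So we also have
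$$\mathfrak n\cap\mathfrak u\subseteq\mathfrak u_y\qquad(y\in\widetilde Y). \tag{3}$$

*Step 2.* Suppose that $\gamma\in G$ centralizes $\mathfrak m$ and that $y:=\gamma x_0\in\widetilde Y$. We claim that $y=x_0$.

Since $\gamma$ centralizes $h$, the spaces $\mathfrak u$ and $\mathfrak u_y=\mathrm{Ad}(\gamma)\mathfrak u$ are graded, with pieces of the same dimensions. We have $\mathfrak u_{\le0}\subseteq\mathfrak v_{\le0}\subseteq\mathfrak n$. So (3) and the equality of dimensions give $(\mathfrak u_y)_{\le0}=\mathfrak u_{\le0}$. Also $(\mathfrak u_y)_{>0}\subseteq\mathfrak s_{>0}$. Hence $\mathfrak u_y\subseteq\mathfrak v$, and (2) yields $\mathfrak u_y=\mathfrak u$ and $\chi_y=\chi$.

Thus $\gamma$ normalizes $\mathfrak p$ and preserves the action on $\rho_0$ of both $\mathfrak m$ and $\mathfrak u$. This means that $\gamma\in G_t=P$.

*Step 3.* Since $\mathbf M$ is reductive, there is a decomposition of $\mathfrak m$-modules $\mathfrak g=\mathfrak s\oplus\mathfrak d\oplus\mathfrak c$ in which $\mathfrak c$ is trivial and $\mathfrak d^{\mathfrak m}=0$. Any $y\in\widetilde Y$ close to $x_0$ can be written as
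$$y=s\exp(D)\exp(C)x_0$$
with $s\in S$ and with $D\in\mathfrak d$, $C\in\mathfrak c$ close to zero.

The inclusion $\mathfrak p_y\subseteq\mathfrak s$ implies $e^{\mathrm{ad}D}\mathfrak m\subseteq\mathfrak s$. Projecting to $\mathfrak d$ we find $[D,Z_i]=O(\|D\|^2)$ for a basis $(Z_i)$ of $\mathfrak m$. But the linear map $D\mapsto([D,Z_i])_i$ is injective on $\mathfrak d$. So $D=0$ if $y$ is close enough to $x_0$. Step 2, applied to $\gamma=\exp(C)$, then gives $y=sx_0$.

## 4. The irreducibility theorem

From now on $G$ is any compact $p$-adic Lie group whose Lie algebra is isomorphic to that of a linear algebraic group over $\mathbb Q_p$.

**Proposition 4.1:** *Let $t=(\mathfrak p,\rho_0)$ be a maximal type with $\rho_0$ absolutely simple. Let $\rho$ be a representation of $P:=G_t$ whose underlying $\mathfrak p$-module is $\rho_0$. Then $M_P^G(\rho)$ is simple.*

Proof: By Cor. 1.6 the endomorphism ring of $M_P^G(\rho)$ is $K$. So it suffices to prove semisimplicity. By Remark 1.1 it is enough to find one open normal subgroup $H$ for which $M_{P\cap H}^H(\rho)$ is simple. In particular we may shrink $G$ and assume that we are in the situation of section 3.

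We use induction on $\dim G$. If $\mathfrak p=\mathfrak g$, we take $H\subseteq P$. Otherwise choose a topologically irreducible $V\subseteq E$ and form $V_j$, $Y_j$, $Y$ and $S$ as in section 3. By Cor. 3.3.i we have $\dim S<\dim G$.

Put $P_m:=P\cap G_m$ and $S_m:=S\cap G_m$. As $P\cap S$ is open in $P$, compactness gives $G_mS\cap P=S\cap P$ for large $m$. This implies $P_m\subseteq S_m$ and $Sx_0\cap G_mx_0=S_mx_0$. By Prop. 3.4 we can therefore fix such an $m$ with
$$Y\cap G_mx_0\subseteq S_mx_0.$$

Let $V^*$ be the image of $V_m$ under restriction to the orbit $G_mx_0$. It is a closed $G_m$-invariant subspace of $E_m:=\mathrm{Ind}_{P_m}^{G_m}(\rho')$. For each $j\ge m$ it contains the image of $V_j$. That image is nonzero, because $x_0\in Y_j$, and it is supported in $Y_j\cap G_mx_0$. These compact sets decrease, and their intersection lies in $S_mx_0$. Hence every neighbourhood of $S_mx_0$ contains the support of a nonzero element of $V^*$.

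The Lie algebra $\mathfrak s$ is algebraic, the type $t$ is maximal in $\mathfrak s$, and its stabilizer in $S_m$ is $P_m$. By induction $\mathrm{Ind}_{P_m}^{S_m}(\rho')$ is topologically irreducible. Lemma 1.4 now gives $V^*=E_m$. Being a nonzero quotient of $V_m$, the representation $E_m$ is topologically irreducible. So $H=G_m$ has the required property.

**Theorem 4.2:** *Let $P\subseteq G$ be any closed subgroup, and let $\rho$ be a finite dimensional representation of $P$ of type $t$.*

*i. The module $M_P^G(\rho)$ has finite length if and only if $t$ is maximal.*

*ii. Suppose that $t$ is maximal. Then $P$ has finite index in $G_t$, the module $M_P^G(\rho)$ is semisimple, and $\tau\mapsto M_{G_t}^G(\tau)$ is a bijection from the subrepresentations of the finite dimensional representation $M_P^{G_t}(\rho)$ onto the submodules of $M_P^G(\rho)$.*

*iii. The Banach space representation $\mathrm{Ind}_P^G(\rho')$ is topologically irreducible if and only if $t$ is maximal and $M_P^{G_t}(\rho)$ is irreducible.*

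Proof: In view of Prop. 1.3 only ii. needs proof. The finiteness of the index follows from Lemma 1.2.

Choose a finite extension $K'/K$ over which $\rho$, as a $\mathfrak p$-module, is a direct sum of absolutely simple modules $\rho_i$. Viewed over $K$, each $\rho_i$ contains $\rho_0$. So the types $t_i:=(\mathfrak p,\rho_i)$ are maximal over $K'$. For large $m$ the $\rho_i$ are stable under $P\cap G_m$, and by Lemma 1.2 this group is the stabilizer of each $t_i$ in $G_m$.

By Prop. 4.1 the module $K'\otimes_KM_P^G(\rho)$ is then semisimple over $K'[[G_m]]$. It is also semisimple over $K[[G_m]]$, because $K'/K$ is finite. Hence so is its submodule $M_P^G(\rho)$, and Remark 1.1 gives semisimplicity over $K[[G]]$.

Put $\tau_0:=M_P^{G_t}(\rho)$. This representation is of type $t$, and $M_P^G(\rho)=M_{G_t}^G(\tau_0)$. Any submodule is the image of an idempotent endomorphism. By Cor. 1.6 that endomorphism is induced by an idempotent endomorphism of $\tau_0$. So every submodule is of the form $M_{G_t}^G(\tau)$. It determines $\tau$ as its intersection with $1\otimes\tau_0$.

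**Corollary 4.3:** *The assignment $(t,\tau)\mapsto M_{G_t}^G(\tau)$ induces a bijection between*

- *the $G$-conjugacy classes of pairs consisting of a maximal type $t$ and an irreducible representation $\tau$ of $G_t$ of type $t$, and*
- *the isomorphism classes of simple $K[[G]]$-modules which are induced from a finite dimensional representation of some closed subgroup.*

Proof: The modules are simple by Thm. 4.2, and injectivity is Cor. 1.6. If $M_P^G(\rho)$ is simple, then $\rho$ is irreducible. As explained in section 1, we may then assume that it has a type, and Thm. 4.2 gives surjectivity.

**Remark:** The algebraicity of $\mathfrak g$ was used to obtain Lemma 3.1. We do not know whether Thm. 4.2 holds without it. Prop. 1.3 and Cor. 1.6 hold for all compact $p$-adic Lie groups.

## 5. Examples

We now take $K$ large enough to contain all embeddings of the fields which occur.

Let $\mathbf G$ be a split connected reductive group over a finite extension $F/\mathbb Q_p$, with Borel subgroup $\mathbf B$. Let $G\subseteq\mathbf G(F)$ be any compact open subgroup, and put $P:=G\cap\mathbf B(F)$.

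**Proposition 5.1:** *For a character $\chi$ of $P$, the module $M_P^G(\chi)$ is simple unless, for some simple root $\alpha$, the character $\chi\circ\alpha^\vee$ agrees near $1$ with*
$$a\longmapsto\prod_{\kappa:F\to K}\kappa(a)^{n_\kappa}\qquad\text{with all }n_\kappa\in\mathbb N_0.$$
*In the latter case it has infinite length.*

Proof: The subalgebras containing $\mathfrak p$ are the standard parabolic ones. It suffices to test maximality on those belonging to a single simple root, and there highest weight theory gives the stated condition. Moreover $G_t=P$, since $\mathbf B$ is its own normalizer.

For $GL_2(\mathbb Z_p)$ and its Iwahori subgroup, with the lower triangular Borel subgroup, simplicity is equivalent to the condition $c(\chi)\notin\mathbb N_0$ of [ST1] Thm. 4.4 and Prop. 4.1.

For unipotent subgroups maximality can be read off from the stabilizer alone.

**Proposition 5.2:** *Let $G$ be as in section 4, and suppose that $\mathfrak p$ acts nilpotently on $\mathfrak g$. For a character $\chi$ of $P$, of type $t$, the module $M_P^G(\chi)$ has finite length if and only if $P$ has finite index in $G_t$.*

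Proof: Necessity is part of Thm. 4.2. Suppose that $t$ is not maximal, so that $d\chi$ is contained in a finite dimensional module over some $\mathfrak q\supsetneq\mathfrak p$. By Engel's theorem some $X\in\mathfrak q\setminus\mathfrak p$ normalizes $\mathfrak p$. The algebra $\mathfrak p+\mathbb Q_pX$ is solvable, so Lie's theorem gives $d\chi([X,\mathfrak p])=0$. Hence $X\in\mathrm{Lie}(G_t)$, and the index is infinite.

As a first instance let $G=SL_n(\mathbb Z_p)$, and let $P$ be the product of the centre and the upper unipotent subgroup. If $d\chi$ is nonzero on every simple root space, then $G_t=P$. So the Gelfand–Graev representation $\mathrm{Ind}_P^G(\chi^{-1})$ is topologically irreducible.

As a second instance let $\mathfrak g$ have the basis $s,a,b,z$, with nonzero brackets $[s,a]=b$ and $[s,b]=z$. Let $G$ be a uniform group with this Lie algebra, and let $P$ consist of the elements whose logarithm lies in $\mathfrak p:=\langle s,z\rangle$. The normalizer of $\mathfrak p$ in $\mathfrak g$ is $\langle s,b,z\rangle$. If $d\chi(z)\ne0$, it follows that $G_t=P$, and $M_P^G(\chi)$ is simple. In contrast, the induced module over the enveloping algebra is $K[a,b]$ and is not simple: the central element $b^2-2az$ acts on it by multiplication with a nonconstant polynomial.

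Finally we consider groups without proper parabolic subgroups. Let $D$ be a central division algebra over $\mathbb Q_p$ of any degree, with maximal order $o_D$, and let $F\subseteq D$ be a maximal subfield. For quaternion algebras the following should be compared with [Fu].

**Proposition 5.3:** *Let $\chi$ be a character of $o_F^\times$, and write $d\chi=\sum_{\kappa:F\to K}\lambda_\kappa\kappa$. If $\lambda_\kappa-\lambda_{\kappa'}\notin\mathbb Z$ for all $\kappa\ne\kappa'$, then $\mathrm{Ind}_{o_F^\times}^{o_D^\times}(\chi^{-1})$ is topologically irreducible.*

Proof: A Lie subalgebra $\mathfrak q\supsetneq F$ of $D$ contains a Cartan subalgebra and hence is algebraic. It is reductive, since $D$ has no nonzero nilpotent elements. Over $K$ it therefore contains the $\mathfrak{sl}_2$ of some root $\kappa-\kappa'$. If $d\chi$ occurred in a finite dimensional $\mathfrak q$-module, then $\lambda_\kappa-\lambda_{\kappa'}$ would be an integer. So the type of $\chi$ is maximal.

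An element of its stabilizer induces an automorphism of $F$ which fixes $d\chi$. This automorphism is trivial, because the $\lambda_\kappa$ are distinct. The stabilizer is therefore $o_F^\times$, and Thm. 4.2 applies.
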